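\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Recurrent Directions of Centered Random Walks\\ and the Critical Moment $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a planar random walk with mean zero need not explore all
directions, and we find the critical order of integrability. If the steps span
the plane and have a finite moment of some order $p>4/3$, then every direction
is recurrent. On the other hand, there is a centered walk with all moments of
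order $p<4/3$ whose recurrent directions form only a semicircle. Applications
are given to the recurrence of half-lines and to the simultaneous positivity of
$d$ independent centered walks, where the critical order is $2d/(d+1)$.

\vskip 0.2cm
\noindent{\it MSC:} primary 60G50; secondary 60F15; 60F20
\vskip 0.2cm
\noindent{\it Keywords:} Random walk, recurrent direction, Chung--Fuchs theorem,
infinite variance, matrix normalization
\end{abstract}

\section{Introduction and main results}\label{sec1}

Let $X,X_1,X_2,\dots$ be independent and identically distributed (i.i.d.) random
vectors in $\R^d$, and put $S_n=X_1+\cdots+X_n$. The walk $\{S_n\}$ is called
\emph{centered} if $\E|X|<\infty$ and $\E X=0$, and \emph{genuinely
$d$-dimensional} if no proper linear subspace carries the law of $X$. A unit
vector is a \emph{recurrent direction} if it is a limit point of $S_n/|S_n|$,
the times with $S_n=0$ being omitted. By the Hewitt--Savage zero-one law, the
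recurrent directions almost surely form a deterministic closed subset $\D$ of
the unit sphere $\Sph^{d-1}$.

Limit points of normalized random walks were studied by Kesten \cite{K70} and
Erickson \cite{E76,E00}, and a systematic account of the set $\D$ was given by
L\'opez Hern\'andez and Wade \cite{LW}. If $X$ has a nonzero mean, then $\D$ is
a single point. Suppose instead that the walk is centered and genuinely
$d$-dimensional. For $d=1$ it is recurrent by the theorem of Chung and Fuchs
\cite{CF}, and hence
\begin{equation}\label{full}
\D=\Sph^{d-1}.
\end{equation}
If $\E|X|^2<\infty$, the central limit theorem and the zero-one law give
\eqref{full} in every dimension.

Less is known when the variance is infinite. L\'opez Hern\'andez and Wade
\cite[Example 10.3]{LW} showed that \eqref{full} can fail for $d\ge4$. For
centered planar walks they proved \cite[Proposition 5.2]{LW} that
\begin{equation}\label{half}
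\D\cup(-\D)=\Sph^1,
\end{equation}
which gives \eqref{full} when $X$ is symmetric. To our knowledge these are the
best results available. They leave open whether a centered planar walk can miss
a direction at all and, if it can, which moment condition prevents this.

We answer both questions. The first theorem lowers the sufficient moment from
$2$ to any order above $4/3$. Its conclusion is stronger than \eqref{full},
since cones are replaced by arbitrarily thin half-strips. Write $X^{(i)}$ for
the coordinates of $X$, and $u^\perp$ for a unit vector orthogonal to
$u\in\Sph^1$.

\begin{theorem}\label{thm1}
Let $\{S_n\}$ be a centered, genuinely two-dimensional random walk. Suppose that
$\E|X|^p<\infty$ for some $p>4/3$ or, more generally, that there are
$p_1,p_2\in[1,2]$ with
\begin{equation}\label{mom}
\E|X^{(1)}|^{p_1}+\E|X^{(2)}|^{p_2}<\infty,\qquad
\frac1{p_1}+\frac1{p_2}<\frac32 .
\end{equation}
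Then for every $u\in\Sph^1$ and $\rho>0$,
\begin{equation}\label{strip}
\sup\{S_n\cdot u:\ n\ge0,\ |S_n\cdot u^\perp|<\rho\}=\infty\quad\mathrm{a.s.}
\end{equation}
In particular, $\D=\Sph^1$.
\end{theorem}

Below $4/3$, the set $\D$ can be as small as \eqref{half} permits.

\begin{theorem}\label{thm2}
There is a centered, genuinely two-dimensional random walk such that
$\E|X|^p<\infty$ for all $0<p<4/3$, $|S_n|\to\infty$ a.s., and
$\D=\{u\in\Sph^1:u^{(2)}\le0\}$.
\end{theorem}

In higher dimensions no moment of order less than $2$ is sufficient. We include
this simple fact because it covers the remaining dimension $d=3$.

\begin{theorem}\label{thm3}
For every $d\ge3$ and $p\in[1,2)$, there is a symmetric, genuinely
$d$-dimensional random walk with $\E|X|^p<\infty$ and
$\D\subset\{u\in\Sph^{d-1}:u^{(d)}=0\}$.
\end{theorem}

\begin{remark}
The infimum of the orders $p\ge1$ for which $\E X=0$ and $\E|X|^p<\infty$ force
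\eqref{full} is therefore $1$ for $d=1$, $4/3$ for $d=2$, and $2$ for $d\ge3$.
We do not decide whether a moment of order exactly $4/3$ suffices in the plane.
\end{remark}

\begin{remark}
The exponent has the following informal explanation. At a given time a centered
walk may be dominated by a drift, which compensates jumps that have not yet
occurred. In such a period the walk spreads linearly in one direction and at
least diffusively in the other, so the area on which it lives grows with
exponent at least $3/2$. A moment of order $p$ bounds this area by $Cn^{2/p}$,
and $2/p<3/2$ exactly when $p>4/3$.
\end{remark}

Theorem \ref{thm1} assumes no regularity of the tails, so the walk need not have
a limit law. The main step is to select, by an area argument, a sequence of
times at which the walk can be steered to any point and can then hit a strip of
bounded width. Several ingredients have classical antecedents. Matrix
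normalization of sums goes back to Hahn and Klass \cite{HK} and Griffin
\cite{G}, and our times are chosen in the manner of P\'olya peaks. The
truncation estimates are those of Pruitt \cite{P}. Lemma \ref{steer} is a
quantitative analogue of support theorems for L\'evy processes (see \cite{S}).
Lemma \ref{level} uses the additive structure of level sets of a characteristic
function, as in Hal\'asz \cite{H}, and Lemma \ref{hit} follows the resolvent
approach to hitting points (see \cite{K69}). The examples build on Feller's
unfavorable fair games \cite{F}.

Section \ref{sec2} contains two applications. Theorem \ref{thm1} is proved in
Section \ref{sec3}, Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec4},
and the applications in Section \ref{sec5}. The letters $c$ and $C$ stand for
positive constants whose values may change from line to line, and
$e_1,\dots,e_d$ is the standard basis of $\R^d$.

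\section{Applications to half-lines and independent walks}\label{sec2}

The first visit of a planar lattice walk to a half-line has been studied by
Bousquet-M\'elou and Schaeffer \cite{BS}, Fukai \cite{Fu} and Uchiyama \cite{U},
for steps with at least two moments. With only a first moment, the Chung--Fuchs
theorem shows that a centered walk returns infinitely often to every lattice
line through the origin. It does not say which half of the line is visited.

\begin{theorem}\label{thm4}
Let $\{S_n\}$ be a centered, genuinely two-dimensional random walk on $\Z^2$
with $\E|X|^p<\infty$. If $p>4/3$, then for every $v\in\Z^2\setminus\{0\}$ the
walk a.s.\ visits infinitely many points of $\{tv:t>0\}$. For each
$p\in[1,4/3)$, this conclusion fails for some such walk.
\end{theorem}

Next, consider $d$ players who play independent fair games. Each of them is
ahead infinitely often, and we ask whether they are infinitely often all ahead
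at once.

\begin{theorem}\label{thm5}
Let $d\ge2$ and $p_1,\dots,p_d\in[1,2]$.
\begin{itemize}
\item[1.] Suppose that $\sum_{i=1}^d1/p_i<(d+1)/2$. Let $\{S_n^{(i)}\}$,
$1\le i\le d$, be independent, nondegenerate, centered random walks on $\R$
whose steps satisfy $\E|X^{(i)}|^{p_i}<\infty$. Then
\[
\limsup_{n\to\infty}\ \min_{1\le i\le d}S_n^{(i)}=+\infty\quad\mathrm{a.s.}
\]
\item[2.] Suppose that $\sum_{i=1}^d1/p_i>(d+1)/2$. Then there are independent,
nondegenerate, centered random walks on $\Z$ with $\E|X^{(i)}|^{p_i}<\infty$ and
\[
\lim_{n\to\infty}\ \min_{1\le i\le d}S_n^{(i)}=-\infty\quad\mathrm{a.s.}
\]
\end{itemize}
\end{theorem}

\begin{remark}
When all the $p_i$ are equal, the critical order is $2d/(d+1)$. Part 2 with
$d=2$ shows that Theorem \ref{thm1} fails for every pair $p_1,p_2\in[1,2]$ with
$1/p_1+1/p_2>3/2$, even if the coordinates are independent.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

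In this section the walk is centered and genuinely $d$-dimensional with
$d\in\{1,2\}$. The case $d=1$ will be needed in Section \ref{sec5}. Define
\[
\varphi(\theta)=\E e^{i\theta\cdot X},\qquad
f(\theta)=|1-\varphi(\theta)|^{1/2},\qquad
F(\theta)=\max_{0\le s\le1}f(s\theta).
\]
These functions are continuous, $f$ and $F$ are even, and $F$ is nondecreasing
along rays. We recall three standard facts. First,
\begin{equation}\label{sub}
f(\theta+\theta')\le f(\theta)+f(\theta'),\qquad
F(\theta+\theta')\le F(\theta)+F(\theta').
\end{equation}
This follows from the identity $1-zz'=(1-z)+(1-z')-(1-z)(1-z')$, the bound
$\E|1-e^{i\theta\cdot X}|^2\le2f(\theta)^2$ and the Cauchy--Schwarz inequality.
Second, the quadratic form $\E((\theta\cdot X)^2I(|X|\le R))$ is positive
definite for large $R$, and $1-\cos x\ge x^2/3$ for $|x|\le1$. Hence
\begin{equation}\label{low}
F(\theta)\ge c\min\{|\theta|,1\}.
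\end{equation}
Third, $|e^{ix}-1-ix|\le2\min\{|x|,x^2\}$ and $\E X=0$. So if
$\E|X^{(i)}|^{p_i}<\infty$ with $p_i\in[1,2]$, then
\begin{equation}\label{up}
F(te_i)^2\le C|t|^{p_i},\qquad t\in\R.
\end{equation}

Let $\J\subset\{j_0,j_0+1,\dots\}$ be an infinite set of positive integers. We
call a family $\{A_j,\ j\in\J\}$ of invertible $d\times d$ matrices
\emph{admissible} if $\|A_j\|\to0$ and there is $\beta\in(1,2)$ such that the
functions $G_j(\theta)=2^jF(A_j\theta)$ satisfy
\begin{align}
G_j(\theta)&\le3 &&\text{whenever } |\theta|\le1,\label{A1}\\
|\theta|&\le8\pi\,(1\vee G_j(\theta))^\beta
&&\text{whenever } G_j(\theta)\le2^{j-j_0}.\label{A2}
\end{align}
By \eqref{sub} and \eqref{A1}, we then also have
$G_j(\theta)\le3\lceil|\theta|\rceil$ for all $\theta$. The moment condition is
used only in the next lemma.

\begin{lemma}\label{adm}
Under the conditions of Theorem \ref{thm1}, an admissible family exists.
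\end{lemma}

\begin{proof}
Let $K_j$ be the convex hull of $\{\theta:F(\theta)\le2^{-j}\}$, and let $|K_j|$
be its area. By \eqref{low}, there is $j_0\ge1$ such that for $j\ge j_0$ the set
$K_j$ is a symmetric convex body of diameter at most $C2^{-j}$. By \eqref{sub}
and Carath\'eodory's theorem,
\begin{equation}\label{Kj}
2K_{j+1}\subset K_j,\qquad F\le3\cdot2^{-j}\ \text{ on }K_j .
\end{equation}
By \eqref{up}, $K_j$ contains the four points $\pm c\,4^{-j/p_i}e_i$, so
$|K_j|\ge c\,4^{-j(1/p_1+1/p_2)}$.

Choose $\gamma$ with $1/p_1+1/p_2<\gamma<3/2$, and put
$\beta=2\gamma-1\in(1,2)$. The sequence $\{4^{\gamma j}|K_j|,\ j\ge j_0\}$ tends
to infinity. Hence the set $\J$ of indices at which it equals its running
maximum is infinite, and
\begin{equation}\label{rec}
|K_{j-l}|\le4^{\gamma l}|K_j|,\qquad j\in\J,\quad 0\le l\le j-j_0 .
\end{equation}
Let $B$ be the closed unit disc. John's ellipsoid theorem provides a matrix
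$A_j$ with $A_jB\subset K_j\subset2A_jB$. Then $\|A_j\|\le C2^{-j}$, and
\eqref{A1} follows from \eqref{Kj}.

Suppose that $j\in\J$ and $G_j(\theta)\le2^{j-j_0}$. Let $l$ be the least
nonnegative integer with $G_j(\theta)\le2^l$. The convex set $A_j^{-1}K_{j-l}$
contains $\pm\theta$, and by \eqref{Kj} it contains $2^lB$. It therefore
contains a rhombus of area $2^{l+1}|\theta|$. By \eqref{rec}, its area is at
most $4\pi\cdot4^{\gamma l}$. Thus $|\theta|\le2\pi\,2^{\beta l}$. Since
$2^l\le2(1\vee G_j(\theta))$, this proves \eqref{A2}.
\end{proof}

For the rest of the section, fix an admissible family. For $j\in\J$ we write
\[
n=4^j,\qquad A=A_j,\qquad G=G_j,\qquad \xi=A^{T}X .
\]
No constant below depends on $j$. By \eqref{A1},
$n|1-\E e^{i\theta\cdot\xi}|\le9$ for $|\theta|\le1$. Consequently, there is an
absolute constant $C_0\ge1$ such that
\begin{equation}\label{trunc}
n\,\E\min\{1,|\xi|^2\}\le C_0,\qquad n\,|\E(\xi I(|\xi|\le1))|\le C_0 .
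\end{equation}
For the first bound, average the real part over $\theta=se_i$, $0\le s\le1$, and
use $1-x^{-1}\sin x\ge c\min\{1,x^2\}$. For the second, take imaginary parts and
use $|\sin(\theta\cdot\xi)-\theta\cdot\xi\,I(|\xi|\le1)|\le\min\{1,|\xi|^2\}$
for $|\theta|\le1$.

Put $\varepsilon=1/(20C_0)$. Among the first $\lfloor\varepsilon n\rfloor$
normalized steps, one exceeds $1$ in norm with probability at most
$C_0\varepsilon$. The partial sums of the truncated steps have means of norm at
most $C_0\varepsilon<1/2$. Kolmogorov's inequality therefore yields
\begin{equation}\label{max}
\PP\Big(\max_{m\le\varepsilon n}|A^TS_m|>1\Big)
\le C_0\varepsilon+4C_0\varepsilon=\frac14 .
\end{equation}

\begin{lemma}\label{steer}
Let $z\in\R^d$ and $\delta>0$. Put $\eta=\delta^2/(16C_0)$ and
$m=\lceil\eta n\rceil$. There is $c>0$ such that
$\PP(|A^TS_m-z|\le\delta)\ge c$ for all large $j\in\J$.
\end{lemma}

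\begin{proof}
Let $q=\PP(|\xi|>1)\le C_0/n$, and let $\zeta$ have the law of $\xi$ conditioned
on $|\xi|\le1$. For large $j$ we have $q\le1/2$ and $m\le2\eta n$, and
\eqref{trunc} gives
\[
n\E|\zeta|^2\le2C_0,\qquad n|\E\zeta|\le2C_0 .
\]
For a unit vector $e$ and $t>8\pi$, set
$\Delta(t,e)=n\E\min\{t(e\cdot\zeta)^2,|e\cdot\zeta|\}$. If $0\le s\le t$, then
\[
n|1-\E e^{is e\cdot\xi}|\le2nq+n|1-\E e^{ise\cdot\zeta}|
\le4C_0t+2t\Delta(t,e).
\]
The maximum of the left side over $s$ is $G(te)^2$. For fixed $t$ and large $j$
we have $G(te)\le3\lceil t\rceil\le2^{j-j_0}$, so \eqref{A2} gives
$G(te)\ge(t/8\pi)^{1/\beta}$. Hence, for all large $j$ and all $e$,
\begin{equation}\label{Delta}
\Delta(t,e)\ge\frac1{2t}\Big(\frac t{8\pi}\Big)^{2/\beta}-2C_0 .
\end{equation}
Let $R=|z|/\eta+2C_0$. Since $\beta<2$, we can fix $t$ so large that the right
side of \eqref{Delta} is at least $2(R+1+C_0)$.

Let $\mathcal H$ be the convex class of real Borel functions $h$ with
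\[
|h|\le1,\qquad \E h(\zeta)=0,\qquad n\E h(\zeta)^2\le C_0t^2,
\]
and let $V=\{n\E(\zeta h(\zeta)):h\in\mathcal H\}\subset\R^d$. Given $e$, put
$h_0(x)=\max\{-1,\min\{1,te\cdot x\}\}$. Then $h=(h_0-\E h_0(\zeta))/2$ belongs
to $\mathcal H$, and
\[
e\cdot n\E(\zeta h(\zeta))\ge\tfrac12\Delta(t,e)-C_0\ge R+1 .
\]
The support function of the convex set $V$ is thus at least $R+1$ in every
direction, so $V$ contains the closed ball of radius $R$ about the origin. In
particular, it contains $(n/m)z-n\E\zeta$. We conclude that some
$h\in\mathcal H$ satisfies
\[
m\,\E\big(\zeta(1+h(\zeta))\big)=z .
\]

Let $\zeta_1,\dots,\zeta_m$ be independent copies of $\zeta$, and let
$\mathbb Q$ be the probability measure with density
$\prod_{k=1}^m(1+h(\zeta_k))$ with respect to $\PP$. Under $\mathbb Q$ the
$\zeta_k$ are i.i.d. Their sum $\Sigma$ has mean $z$, and
$\E_{\mathbb Q}|\Sigma-z|^2\le2m\E|\zeta|^2\le8\eta C_0=\delta^2/2$. By the
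inequalities of Chebyshev and Cauchy--Schwarz,
\[
\frac14\le\mathbb Q(|\Sigma-z|\le\delta)^2
\le(1+\E h(\zeta)^2)^m\,\PP(|\Sigma-z|\le\delta)
\le e^{2\eta C_0t^2}\,\PP(|\Sigma-z|\le\delta).
\]
Finally, $\PP(|A^TS_m-z|\le\delta)\ge(1-q)^m\,\PP(|\Sigma-z|\le\delta)$ and
$(1-q)^m\ge e^{-4\eta C_0}$.
\end{proof}

From now on $d=2$. Admissibility is preserved if $X$ and $A_j$ are both
multiplied on the left by a fixed rotation, and also if each $A_j$ is multiplied
on the right by an orthogonal matrix. We may therefore assume that $u=e_2$ and
that $A$ is upper triangular with positive diagonal. Writing $S_m=(x_m,y_m)$, we
have
\begin{equation}\label{tri}
A=\begin{pmatrix}a&a'\\0&b\end{pmatrix},\qquad
A^TS_m=(ax_m,\ a'x_m+by_m),
\end{equation}
where $a,b>0$ and $a,a',b\to0$ as $j\to\infty$. Fix $r>0$ with
$F(re_1)\le2^{-j_0-1}$, and define
\[
g(t)=2^jf(ate_1),\qquad t\in\R .
\]
This function is continuous, even and subadditive, and
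$\max_{0\le s\le t}g(s)=G(te_1)$. Condition \eqref{A2} bounds only this maximum
from below. The function $g$ itself can be much smaller when the large jumps are
close to a lattice, and the next lemma controls this effect.

\begin{lemma}\label{level}
For $w\ge1$, the set $E_w=\{t\in[0,r/a]:g(t)\le w\}$ has Lebesgue measure at
most $Cw^\beta$ and is contained in $[0,Cw^{1/(2-\beta)}]$.
\end{lemma}

\begin{proof}
Let $T=\max E_w$ and $H=G(Te_1)$. The choice of $r$ gives $2H\le2^{j-j_0}$. If
$H<w$, then $T\le8\pi w^\beta$ by \eqref{A2}, and both claims follow because
$\beta\le1/(2-\beta)$. So assume that $H\ge w$.

For each integer $l$ with $0\le l\le H/(3w)$, continuity provides $s_l\in[0,T]$
with $g(s_l)=3lw$. By subadditivity, $|g-3lw|\le w$ on $s_l+E_w$. These
translates are therefore disjoint subsets of $[0,2T]$, and
\begin{equation}\label{meas}
|E_w|\le6Tw/H .
\end{equation}
Now let $k=\lceil H/w\rceil$. Every point of $[0,kT]$ has the form $lT+s$ with
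an integer $0\le l\le k-1$ and $s\in[0,T]$. As $g(T)\le w$, it follows that
$G(kTe_1)\le(k-1)w+H\le2H$. Thus \eqref{A2} applies to $kTe_1$ and gives
$TH/w\le kT\le8\pi(2H)^\beta$. Hence
\begin{equation}\label{Tb}
T\le32\pi\,wH^{\beta-1}.
\end{equation}
By \eqref{meas} and \eqref{Tb}, $|E_w|\le Cw^2H^{\beta-2}\le Cw^\beta$. If
$T\ge1$, then $H\le3\lceil T\rceil\le6T$, and \eqref{Tb} gives
$T^{2-\beta}\le Cw$. This proves the second claim.
\end{proof}

\begin{lemma}\label{hit}
There are $\delta\in(0,1]$ and $M<\infty$ such that, for all large $j\in\J$ and
all real $z$ with $a|z|\le\delta$,
\[
\PP(|z+x_m|\le M\text{ for some }0\le m\le\varepsilon n)\ge\frac12 .
\]
\end{lemma}

\begin{proof}
Let $\lambda=1/\varepsilon$ and $s=(1+\lambda/n)^{-1}$. Consider the Fej\'er
kernel
\[
\Phi(x)=\int_{-r}^r\Big(1-\frac{|t|}r\Big)e^{itx}\,dt
=\frac{2(1-\cos rx)}{rx^2}\ge0,
\]
and define, for $z\in\R$,
\[
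\nu_z=\frac1{an}\sum_{m=0}^\infty s^{m+1}\PP(z+x_m\in\cdot\,),\qquad
U(z)=\int\Phi\,d\nu_z .
\]
Put $\Psi(t)=n(1-\varphi(ate_1))$. Summing a geometric series and changing
variables, we get
\begin{equation}\label{U}
U(z)=\int_{-r/a}^{r/a}\Big(1-\frac{a|t|}r\Big)
\frac{e^{iatz}}{\lambda+\Psi(t)}\,dt .
\end{equation}
Since $\operatorname{Re}\Psi\ge0$ and $|\Psi|=g^2$, we have
$|\lambda+\Psi|\ge1\vee g^2$. By Lemma \ref{level}, for $w\ge1$,
\[
\int_{\{|t|\le r/a,\ g(t)>w\}}\frac{dt}{|\lambda+\Psi(t)|}
\le C\sum_{l=0}^\infty\frac{(2^{l+1}w)^\beta}{(2^lw)^2}\le Cw^{\beta-2}.
\]
Taking $w=1$ and adding the contribution of $\{g\le1\}$ shows that
$\int_{-r/a}^{r/a}|\lambda+\Psi|^{-1}dt\le C$. On $\{g\le w\}$ we also have
$|e^{iatz}-1|\le Ca|z|w^{1/(2-\beta)}$, again by Lemma \ref{level}. Therefore
\begin{equation}\label{cont}
U(z)\le C,\qquad |U(z)-U(0)|\le\omega(a|z|),
\end{equation}
where $\omega(\delta)=C\inf_{w\ge1}(w^{\beta-2}+\delta w^{1/(2-\beta)})$
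decreases to $0$ as $\delta\downarrow0$.

Next, $\operatorname{Re}(\lambda+\Psi)^{-1}\ge\lambda|\lambda+\Psi|^{-2}>0$
everywhere, and $|\Psi|\le9$ on $[-1,1]$. Once $a\le r/2$, formula \eqref{U}
gives
\[
U(0)\ge\kappa:=\lambda/(\lambda+9)^2 .
\]

Note that $\int\Phi(x-z')\,\nu_z(dx)=U(z-z')\le C$ for every $z'$, and that
$\Phi\ge2r/3$ on $[-1/r,1/r]$. Thus every interval of length $1/r$ has
$\nu_z$-measure at most $C$. As $\Phi(x)\le4/(rx^2)$, it follows that
$\int_{|x|>M}\Phi\,d\nu_z\le C/M$ for $M\ge1/r$, uniformly in $z$ and $j$. Fix
$M$ so that this bound is at most $\kappa/12$, and fix $\delta\in(0,1]$ with
$\omega(\delta)\le\kappa/12$.

Let $\tau=\inf\{m\ge0:|z+x_m|\le M\}$, with $s^\infty=0$. The strong Markov
property yields
\[
U(z)\le\frac\kappa{12}+\E(s^\tau)\sup_{|z'|\le M}U(z').
\]
For large $j$ we have $aM\le\delta$. If also $a|z|\le\delta$, then by
\eqref{cont},
\[
\E(s^\tau)\ge\frac{U(0)-\kappa/6}{U(0)+\kappa/12}\ge\frac{10}{13}>\frac34 .
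\]
On the other hand, $s^{\varepsilon n}\le1/2$ when $\varepsilon n\ge1$, so
$\E(s^\tau)\le\frac12+\frac12\PP(\tau\le\varepsilon n)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take the family from Lemma \ref{adm}, in the form \eqref{tri}, and the constants
$\delta$ and $M$ from Lemma \ref{hit}. Apply Lemma \ref{steer} with $z=(0,4)$.
For all large $j\in\J$, with probability at least $c$,
\[
a|x_m|\le\delta,\qquad a'x_m+by_m\ge3 .
\]
Condition on the walk up to time $m$, and apply Lemma \ref{hit} and \eqref{max}
to the later increments. On the above event, with conditional probability at
least $1/4$, there is $l\ge m$ such that
\[
|x_l|\le M,\qquad a'x_l+by_l\ge2 .
\]
For large $j$ we have $|a'|M\le1$, and then $y_l\ge1/b$. Since $b\to0$, the
event
\[
\Omega_M=\big\{\sup\{y_l:|x_l|\le M\}=\infty\big\}
\]
has probability at least $c/4$. It is invariant under finite permutations of the
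steps, so $\PP(\Omega_M)=1$ by the Hewitt--Savage law.

It remains to replace $M$ by $\rho$. Let $\Gamma$ be the closed subgroup of $\R$
generated by the support of $x_1$. By the Chung--Fuchs theorem \cite{CF}, the
centered walk $\{x_l\}$ a.s.\ visits every neighborhood of every point of
$\Gamma$. Hence, for each $z\in\Gamma$, there are $l$ and $L$ with
$\PP(|z+x_l|<\rho/2,\ y_l\ge-L)>0$. Cover $\Gamma\cap[-M,M]$ by finitely many
intervals of radius $\rho/2$ centered in $\Gamma$. We obtain constants $c'>0$
and $L<\infty$ such that
\[
\PP(|z+x_l|<\rho\text{ and }y_l\ge-L\text{ for some }l)\ge c',
\qquad z\in\Gamma\cap[-M,M].
\]
For any $R>0$, the first time at which $|x_l|\le M$ and $y_l\ge R+L$ is a.s.\
finite. The strong Markov property at that time gives
$\PP(\sup\{y_l:|x_l|<\rho\}\ge R)\ge c'$. Letting $R\to\infty$ and using the
zero-one law once more, we obtain \eqref{strip}. In particular $u\in\D$, and $u$
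was arbitrary.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec4}

We first describe a construction that will also be used in Section \ref{sec5}.
For $k\ge1$, let $T_k\ge2$, $L_k>0$ and $v_k\in\R^d$ with $|v_k|\le2$. Put
$\mu_k=L_k/T_k$ and $n_k=T_k/k^2$, and assume that
\begin{equation}\label{par}
\log T_k=O(k^2),\qquad T_{k+1}/T_k\to\infty,\qquad \sum_k\mu_k<\infty .
\end{equation}
Then $n_k$ is eventually increasing and tends to infinity. Let $\eta_k$ be
independent Bernoulli variables with means $1/T_k$. Independently of them, let
$Z$ be a vector with independent, bounded, integer-valued coordinates and
$\E Z=\sum_k\mu_kv_k$. Define the step by
\begin{equation}\label{X}
X=\sum_{k=1}^\infty L_k\eta_kv_k-Z .
\end{equation}
The sum a.s.\ has finitely many nonzero terms, and $\E X=0$.

\begin{lemma}\label{constr}
Almost surely, the following holds for all large $k$. For every integer
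$n\in[n_k,n_{k+1})$ and every $\ell\in\R^d$ with $|\ell|\le2$ and
$\ell\cdot v_k=0$,
\begin{equation}\label{key}
\frac{\ell\cdot S_n}n\le-\sum_{j>k}\mu_j\,\ell\cdot v_j
+\frac{Ck^4}{\sqrt{T_k}}\Big(1+\sum_{j<k}\mu_j\sqrt{T_j}\,|\ell\cdot v_j|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $N_j(n)$ be the number of the first $n$ steps in which $\eta_j=1$. The law
of the iterated logarithm for the copies of $Z$ shows that, a.s.\ for large $n$,
\begin{equation}\label{dec}
\Big|S_n-\sum_{j\ge1}L_j\big(N_j(n)-n/T_j\big)v_j\Big|\le\sqrt n\log n .
\end{equation}
We have $\PP(N_j(\lfloor n_j\rfloor)>0)\le j^{-2}$. By the Borel--Cantelli
lemma, a.s.\ for large $k$, $N_j(n)=0$ whenever $j>k$ and $n<n_{k+1}$. This
accounts for the first sum in \eqref{key}.

By Kolmogorov's inequality,
\[
\PP\Big(\max_{n\le2^{l+1}}|N_j(n)-n/T_j|>j\log(2^l)\sqrt{2^l/T_j}\Big)
\le\frac C{j^2l^2},
\]
which is summable over $j,l\ge1$. Thus, a.s.\ for all large $n$ and all $j$,
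\[
L_j|N_j(n)-n/T_j|\le j\mu_j\sqrt{T_j}\,\sqrt n\log n .
\]
Use this for $j<k$ in \eqref{dec}, and note that the term $j=k$ is orthogonal to
$\ell$. Since $n^{-1/2}\log n\le Ck^3T_k^{-1/2}$ for $n\in[n_k,n_{k+1})$, we get
\eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In \eqref{X}, take
\[
T_k=\exp(4k^2+k^{3/2}),\qquad L_k=\exp(3k^2+k^{3/2}),\qquad
v_k=((-1)^k,\,1/k).
\]
Then $\mu_k=e^{-k^2}$ and \eqref{par} holds. The walk is genuinely
two-dimensional because $v_1$ and $v_2$ are linearly independent. For
$1\le p<4/3$, Minkowski's inequality gives
\[
(\E|X|^p)^{1/p}\le C+2\sum_kL_kT_k^{-1/p}
\le C+2\sum_k\exp\big((3-4/p)k^2+k^{3/2}\big)<\infty .
\]

Apply Lemma \ref{constr} with $\ell=\ell_k=((-1)^{k+1}/k,\,1)$. We have
$\ell_k\cdot v_k=0$, $\ell_k\cdot v_{k+1}\ge1/k$, and $|\ell_k\cdot v_j|\le2$
for all $j$. Hence
\[
\sum_{j>k}\mu_j\,\ell_k\cdot v_j\ge\mu_{k+1}\big(k^{-1}-Ce^{-2k}\big).
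\]
The sequence $\mu_j\sqrt{T_j}$ is increasing and exceeds $1$. Also
$\mu_{k-1}=e^{4k}\mu_{k+1}$ and $T_k/T_{k-1}\ge\exp(8k-4+\sqrt k)$. So the last
term in \eqref{key} is at most
\[
Ck^5\mu_{k-1}\sqrt{T_{k-1}/T_k}\le Ck^5e^{-\sqrt k/2}\mu_{k+1}.
\]
It follows that, a.s.\ for large $k$ and all $n\in[n_k,n_{k+1})$,
\[
\ell_k\cdot S_n\le-\frac{n\mu_{k+1}}{2k}\le-\frac{T_k\mu_{k+1}}{2k^3}.
\]
The right side tends to $-\infty$, so $|S_n|\to\infty$ a.s. Since
$\ell_k\to e_2$, every $u\in\D$ satisfies $u^{(2)}\le0$. By \eqref{half}, $\D$
then contains every $u\in\Sph^1$ with $u^{(2)}<0$. As $\D$ is closed, it equals
the closed lower semicircle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\alpha\in(p,2)$ and $\sigma\in(1/2,1/\alpha)$. Let $W$ be an isotropic
$\alpha$-stable L\'evy process in $\R^{d-1}$, and let $Y$ be an independent
simple random walk on $\Z$. The walk $S_n=(W_n,Y_n)$ is symmetric and genuinely
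$d$-dimensional, and its steps have a finite $p$th moment. Since
$Y_n=o(n^\sigma)$ a.s., it is enough to show that $|W_n|>n^\sigma$ eventually.
This escape bound is classical (see \cite{T}), and we recall the argument.

Put $R=2^{\sigma(k+1)}$, and let $q_k$ be the probability that $|W_n|\le R$ for
some integer $n\in[2^k,2^{k+1}]$. We have $R^\alpha\le2^{k+1}$, and by scaling
$\PP(|W_t|\le R)\ge c$ for $t\le R^\alpha$. The strong Markov property and the
boundedness of the density of $W_1$ give
\[
c\,q_kR^\alpha\le\int_{2^k}^{2^{k+2}}\PP(|W_t|\le2R)\,dt
\le C\,2^k(R\,2^{-k/\alpha})^{d-1}.
\]
Thus $q_k\le C(R\,2^{-k/\alpha})^{d-1-\alpha}$. This is summable because
$d-1>\alpha$ and $\sigma<1/\alpha$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Proofs of Theorems \ref{thm4} and \ref{thm5}}\label{sec5}

\subsection{Proof of Theorem \ref{thm5}}

\begin{proof}[Proof of part 1]
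Let $F_i$ be the function $F$ of Section \ref{sec3} for the $i$th walk, and put
$a_{j,i}=\max\{t\ge0:F_i(t)\le2^{-j}\}$. By \eqref{sub}--\eqref{up}, there is
$j_0\ge1$ such that these numbers are well defined for $j\ge j_0$, and
\[
c\,4^{-j/p_i}\le a_{j,i}\le C2^{-j},\qquad 2a_{j+1,i}\le a_{j,i}.
\]
Choose $\gamma$ with $\sum_i1/p_i<\gamma<(d+1)/2$, and put
$\beta=2\gamma-d+1\in(1,2)$. The sequence
$\{4^{\gamma j}\prod_ia_{j,i},\ j\ge j_0\}$ tends to infinity. Let $\J$ be the
infinite set of indices at which it equals its running maximum.

For $j\in\J$ and $0\le l\le j-j_0$, each of the $d$ ratios $a_{j-l,i}/a_{j,i}$
is at least $2^l$, and their product is at most $4^{\gamma l}$. So each ratio is
at most $2^{\beta l}$. In other words, $2^jF_i(a_{j,i}t)\le2^l$ implies
$|t|\le2^{\beta l}$. As in the proof of Lemma \ref{adm}, this gives \eqref{A2},
while \eqref{A1} holds by the definition of $a_{j,i}$. Hence
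$\{a_{j,i},\ j\in\J\}$ is admissible for the $i$th walk.

Apply Lemma \ref{steer} to each walk, with $z=2$ and $\delta=1$. The time $m$ is
the same for all of them. By independence,
\[
\PP\big(S_m^{(i)}\ge1/a_{j,i}\text{ for all }i\big)\ge c
\]
for all large $j\in\J$. Since $a_{j,i}\to0$, the event
$\{\sup_n\min_iS_n^{(i)}=\infty\}$ has positive probability. By the
Hewitt--Savage law, it has probability one.
\end{proof}

\begin{proof}[Proof of part 2]
The hypothesis reads $\sum_i(2/p_i-1)>1$, where each term lies in $[0,1]$. For
the indices with $p_i=2$ we take simple random walks. At least two indices
remain, and they still satisfy the hypothesis. We may therefore assume that
$p_i<2$ for all $i$.

Choose $b_i\in(1-1/p_i,\,1/2)$ with $\sum_i(1-2b_i)>1$, and then
$s_i\in(0,1-2b_i)$ with $\sum_is_i=1$. Put $v_i=e_i$, and extend $b_k$, $s_k$
and $v_k$ to all $k\ge1$ with period $d$. In \eqref{X}, take
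\[
t_k=1+s_1+\cdots+s_k,\qquad T_k=\exp(t_k^2),\qquad
L_k=\lceil T_k^{1-b_k}\rceil .
\]
Then $t_{k+d}=t_k+1$ and $T_k^{-b_k}\le\mu_k\le2T_k^{-b_k}$, so \eqref{par}
holds. The coordinates of $X$ are independent, nondegenerate, centered and
integer-valued. As $1-b_i-1/p_i<0$, Minkowski's inequality gives
$\E|X^{(i)}|^{p_i}<\infty$.

Apply Lemma \ref{constr} with $\ell=v_{k+1}$, and write $b=b_{k+1}$. Here
$\ell\cdot v_j=1$ if $j\equiv k+1\pmod d$, and $\ell\cdot v_j=0$ otherwise.
Hence $\sum_{j>k}\mu_j\,\ell\cdot v_j\ge\mu_{k+1}$. Since
$t_k-t_{k+1-d}=1-s_{k+1}$ and $t_{k+1}-t_{k+1-d}=1$, the last term in
\eqref{key}, divided by $\mu_{k+1}$, is at most
\[
Ck^5\Big(\frac{T_{k+1-d}}{T_k}\Big)^{1/2}
\Big(\frac{T_{k+1}}{T_{k+1-d}}\Big)^{b}
\le Ck^5\exp\big(-(1-s_{k+1}-2b)\,t_k\big).
\]
This tends to $0$, because $t_k\sim k/d$ and $\min_i(1-s_i-2b_i)>0$.
Consequently, a.s.\ for large $k$ and all $n\in[n_k,n_{k+1})$,
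\[
\min_iS_n^{(i)}\le v_{k+1}\cdot S_n\le-\frac{n\mu_{k+1}}2
\le-\frac{T_k}{2k^2\sqrt{T_{k+1}}},
\]
and the right side tends to $-\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

\begin{proof}
Let $p>4/3$ and $u=v/|v|$. The number $|v|\,S_n\cdot u^\perp$ is an integer, so
$|S_n\cdot u^\perp|<1/|v|$ forces $S_n\in\R v$. The first assertion follows from
\eqref{strip} with $\rho=1/|v|$. For $1\le p<4/3$, take the two walks from part
2 of Theorem \ref{thm5} with $p_1=p_2=p$. They form a centered, genuinely
two-dimensional walk on $\Z^2$ that visits $[0,\infty)^2$ only finitely often.
The conclusion thus fails for every $v$ in that quadrant.
\end{proof}

\end{document}
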